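\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Risk}{\mathcal R}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks

\begin{document}

\title[No Polynomial Rate for Mean Field Training]{Risk Decay and Poor Optimizers in Machine Learning: Mean Field Training Has No Polynomial Rate on the Barron Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that mean field gradient flow for two-layer ReLU networks has no polynomial rate of convergence on a fixed ball of Barron space. This occurs for uniformly distributed inputs on the circle, uniform balanced initialization, infinite width and exact population gradients: the worst risk at time $t$ is at least $\exp(-C(\log t)^{2/3})$. The slow targets are explicit finite networks. Random feature models and neural tangent kernels learn the whole ball at a polynomial rate.
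\end{abstract}

\maketitle

\section{Introduction}

Barron's theorem \cite{barron} singles out a large class of functions which two-layer neural networks approximate at a dimension-free rate. The associated function space is now called Barron space \cite{bach,emw}. E and Wojtowytsch \cite{ew} showed that it is poorly approximated by kernel spaces, and that it is in turn a poor approximator of Lipschitz functions. They used the second fact in \cite{we} to prove that, for some Lipschitz targets in dimension $d$, mean field training cannot decrease the risk faster than $t^{-4/(d-2)}$. Na and Yang \cite{ny} extended the argument to $C^r$-targets.

These obstructions require the target to lie outside of Barron space. For targets inside, the experiments of \cite{we} show polynomial decay at a rate which does not depend on the dimension. It is natural to hope that bounded Barron norm makes training fast, just as it makes approximation and estimation efficient. We prove that it does not. Already for inputs on the circle,

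\begin{enumerate}
\item the time which mean field gradient flow needs to reach risk $\delta$ for all targets of Barron norm at most $3$ is at least $\exp(c\,\log^{3/2}(1/\delta))$. No polynomial rate holds, however small the exponent.
\item mean field training is therefore slower than its own linearization by more than any polynomial, since kernel methods need only time $\delta^{-O(1)}$ on the same ball.
\end{enumerate}

In both statements the data and the initial directions of the neurons are uniformly distributed, the width is infinite, and there is neither sampling error nor label noise. The networks have no bias and are initialized with $|a|=|w|$. The slow target depends on the accuracy $\delta$. The precise statements are Theorem \ref{theorem main} and Corollaries \ref{corollary rate} and \ref{corollary kernel}.

The mean field description of training goes back to \cite{cb,mmn,rve,ss}. Chizat and Bach \cite{cb} showed that a flow which starts with neurons in all directions can only converge to a global minimizer; see \cite{woj,ppp} for extensions. These results contain no rate. Polynomial rates were obtained by Chizat, Colombo, Colombo and Fern\'andez-Real \cite{cccf} for uniform data on odd-dimensional spheres, provided that the initial risk is small and both networks are given by smooth positive densities. Fast decay of the mean field risk is a hypothesis in the uniform-in-time finite width estimates of \cite{gb}. On the negative side, over-parametrization slows the learning of a single neuron to the rate $t^{-3}$ \cite{xd}, and Boursier and Flammarion \cite{bf} found finite data sets on which arbitrarily wide networks with small initialization stop at a spurious stationary point. The absence of a universal rate is also known for a different equation, the Wasserstein flow of energy kernels \cite[Proposition 1.11]{rsw}. We know of no earlier super-polynomial lower bound for Barron targets with a fixed regular data distribution and a fixed initialization.

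The proof exploits a separation of time scales. If the target oscillates at frequency $k$, neurons rotate about $k^2$ times faster than they grow. While the network rests near a saddle point, rotation empties a certain set of directions at an exponential rate. We design the target so that the next useful neuron has to grow from precisely this set. Refilling takes about $k^2$ times longer than emptying, and in the meantime the next set is emptied. The waiting times thus multiply, while the risk drops only moderately from one saddle to the next. Two ideas behind this are not new. The loss of directions through alignment of neurons appears in \cite{mbg,bf}, and chains of saddles with compounding escape times were used by Du et al.\ \cite{du} for an artificial objective in finite dimension.

Section \ref{section model} contains the main work, which is the analysis of a one-dimensional model flow. Section \ref{section networks} identifies this flow with the training of a network, and Section \ref{section kernels} makes the comparison with kernel methods. Consequences and open questions are collected in Section \ref{section discussion}. Appendix \ref{appendix flow} recalls the mean field flow and proves that it is well-posed in our setting.

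\subsection{Notation}

The letters $c,C$ stand for positive absolute constants, which may change from line to line. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(0,1)$, $\|\mu\|$ for the mass of a measure, and $X_\sharp\mu$ for its push-forward under a map $X$. The activation function is $\sigma(z)=z_+=\max\{z,0\}$.

\section{A Model Problem}\label{section model}

\subsection{Setting}

Let $K\geq2$ be an integer. We use the parameters
\[
\lambda=\sqrt2-1,\quad \theta=C_0^{-K},\quad \eps=\theta^4,\quad 0<\omega\leq e^{-C_1K^2},\quad \eta=2\omega^2,\quad \xi=\eta^{20K},\quad T=\eta^{-3K/4}.
\]
In this section, $A\lesssim B$ means $A\leq C^KB$. The symbols $\gtrsim$, $\asymp$ and $O(\cdot)$ have the corresponding meaning, so for example $\lambda^K\asymp1$. Only finitely many implied constants $C$ occur, and they do not depend on $C_0$, $C_1$ or the index $j$ used below. We first choose the absolute constant $C_0$ so large that $\theta^{1/2}$ is negligible against all factors $C^{-K}$. We then choose the absolute constant $C_1$ so large that each of the finitely many products of $C^K$, $\eps^{-K}$ and $\log(1/\eta)$ which occur is smaller than $\eta^{-1/100}$.

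For $x,y\in[0,1]$ define the features
\[
\phi_y(x)=\frac{\sin\big(\omega\min\{x,y\}\big)\,\cos\big(\omega(1-\max\{x,y\})\big)}{\omega\cos\omega},\qquad \phi_{-y}=-\phi_y,\qquad \phi_y'=\partial_y\phi_y .
\]
For $0<y<1$, $\phi_y$ is the Green's function of $-\partial_x^2-\omega^2$ with a Dirichlet condition at $0$ and a Neumann condition at $1$. We call a function \emph{free} on an interval if it solves $u''+\omega^2u=0$ there. Both $\phi_y$ and $\phi'_y$ are bounded and free on either side of $|y|$. At $x=|y|$, the function $\phi_y$ has a kink of size one, while $\phi_y'$ has a jump of size one and equal one-sided derivatives. Also $\phi'_{\pm1}=0$. On a first reading one may set $\omega=0$, so that $\phi_y(x)=\min\{x,y\}$ for $y\geq 0$ and free functions are affine. If $y$ and $z$ have the same sign and $I$ is the interval between $|y|$ and $|z|$, then
\begin{equation}\label{eq taylor}
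\big|\phi_y-\phi_z-(y-z)\phi_z'\big|\leq C\,|y-z|\,\big(|y-z|+1_I\big).
\end{equation}

The \emph{potential} of $u\in L^1(0,1)$ is the odd function $\V u(y)=\langle u,\phi_y\rangle$ on $[-1,1]$. It satisfies
\begin{equation}\label{eq potential}
\|\V u\|_{C^1}\leq C\|u\|_{L^1},\qquad (\V u)'(\pm1)=0,\qquad (\V u)''+\omega^2\,\V u=-u\quad\text{on }(0,1).
\end{equation}
The target is the measure
\[
\nu=\sum_{i=0}^K\eps^i\,\delta_{y_i},\qquad y_i=(-\lambda)^i .
\]
A measure $\mu\geq0$ on $[-1,1]$ has the \emph{residual} $r=\int\phi_y\,(\nu-\mu)(\d y)$ and the potential $V=\V r$. If $\|\mu\|\leq3$, then $\|V\|_{C^{2,1}}\leq C$.

The \emph{model flow} moves particles with labels $\zeta\in[-1,1]$, positions $X_t(\zeta)$ and weights $\rho_t(\zeta)$ according to
\begin{equation}\label{eq model flow}
\dot X_t=V_t'(X_t),\qquad \dot\rho_t=\eta\,V_t(X_t)\,\rho_t,\qquad X_0(\zeta)=\zeta,\qquad \rho_0=\tfrac14 .
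\end{equation}
Here $r_t$ and $V_t$ are the residual and the potential of $\mu_t=(X_t)_\sharp(\rho_t\,\d\zeta)$. Every $X_t$ is an increasing diffeomorphism of $[-1,1]$. Our goal is to show that $r_T$ is not small.

\begin{lemma}\label{lemma gram}
Let $j\leq K$, $z_0=1$ and $|z_i-y_i|\leq2\theta$ for $1\leq i\leq j$. Then
\[
\Big\|\sum_{i=0}^jp_i\phi_{z_i}+\sum_{i=1}^jq_i\phi'_{z_i}\Big\|_{L^2}\asymp|p|+|q| .
\]
These linear combinations form the space $S(z_0,\dots,z_j)$ of all functions which vanish at $0$ and are free between consecutive points of $\{0,|z_j|,\dots,|z_0|\}$.
\end{lemma}

\begin{proof}
The upper bound is clear. Each piece has length $\gtrsim1$, so the $C^1$-norm of a free function on it is $\lesssim$ its $L^2$-norm. For $i\geq1$, the numbers $|q_i|$ and $|p_i|$ are the sizes of the jumps of the function and of its derivative at $|z_i|$. This bounds all coefficients except $p_0$, which is then bounded by the triangle inequality. The last claim holds because both spaces have dimension $2j+1$.
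\end{proof}

\subsection{Plateaus}

All saddle points visited by the flow are modelled on one profile. Let
\[
h(x)=\min\{x,\lambda\}-(1-\lambda)x\quad\text{for }0\leq x\leq1,
\]
and let $g$ be the odd function on $[-1,1]$ with $g'(y)=\int_{|y|}^1h$. From $\lambda^2=1-2\lambda$ we find that $g(1)=\int_0^1x\,h(x)\,\d x=0$ and
\begin{equation}\label{eq profile}
g'(y)=\begin{cases}\frac\lambda2\,(\lambda^2-y^2)&|y|\leq\lambda\\[2pt] -\frac{1-\lambda}2\,(|y|-\lambda)(1-|y|)&\lambda\leq|y|\leq1.\end{cases}
\end{equation}
So $g$ is positive on $(0,1)$ and maximal at the kink $\lambda$ of $h$. This coincidence is the reason for our choice of $\lambda$. The function $h=-g''$ is positive on $(0,1/\sqrt2)$ and negative on $(1/\sqrt2,1]$, with $h(\lambda)=\lambda^2=-h(1)$. Extend $h$ and $g$ by zero, and for $1\leq j\leq K$ set
\[
h_j(x)=(-1)^j\lambda^{j-1}h(x/\lambda^{j-1}),\qquad g_j(y)=(-1)^j\lambda^{3(j-1)}g(y/\lambda^{j-1}).
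\]
Then $g_j(y_j)\asymp1$, $g_j'(y_j)=0$ and $g_j''(y_j)=-\lambda^{j+1}$.

Let $\Pi_\ell$ be the orthogonal projection of $L^2(0,1)$ onto the functions which vanish on $(\ell,1]$ and are orthogonal to $\sin(\omega x)$. That is, $\Pi_\ell u=1_{[0,\ell]}\,(u-b\sin(\omega x))$ for a suitable number $b$. In the limit $\omega=0$, the function $\Pi_{\lambda^{j-1}}\phi_{y_j}$ equals $h_j$ and has the potential $g_j$. Introduce the norm
\[
\|U\|_j=\|U\|_{C^1[-1,1]}+\sup_{|y|\leq\frac34\lambda^{j-1}}|U''(y)| .
\]
The explicit formulas depend on $\ell$, $y$ and $\omega$ in a Lipschitz fashion. Hence, if $\tau:=|\ell-\lambda^{j-1}|+|y-y_j|\leq\theta$, then
\begin{equation}\label{eq projection}
\sup_{[0,\min\{\ell,\lambda^{j-1}\}]}|\Pi_\ell\phi_y-h_j|+\|\V\Pi_\ell\phi_y-g_j\|_j\lesssim\tau+\omega .
\end{equation}

The $j$-th plateau is a state in which the atoms $y_0,\dots,y_j$ have been learned and the others have not.

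\begin{lemma}\label{lemma plateau}
For $0\leq j\leq K-1$ there is a measure $\mu^j=\sum_{i=0}^jm_i^j\,\delta_{z_i^j}$ with $z_0^j=1$ and
\[
(m_i^j,z_i^j)=(\eps^i,y_i)\ \text{ for }i<j,\qquad |m^j_j-\eps^j|\lesssim\eps^{j+1},\qquad |z_j^j-y_j|\leq\eps,
\]
whose residual $r^j$ and potential $V^j$ have the following properties.
\begin{enumerate}
\item $V^j$ and $(V^j)'$ vanish for $|y|\geq|z_j^j|$. If $j\geq1$, so does $(V^j)''$. If $j=0$, then $(V^0)''(1)\leq-c\,\eps$.
\item $\|V^j\|_{C^2}\lesssim\eps^{j+1}\lesssim\|r^j\|_{L^2}$.
\item The odd function $W(Y)=\eps^{-j-1}\lambda^{-3j}\,V^j\big((-1)^{j+1}\lambda^jY\big)$ satisfies
\[
\|W-g\|_{C^2[-\frac34,\frac34]}\lesssim\eps,\qquad 0\leq W(Y)\leq-W'(Y)\quad\text{for }Y\geq\tfrac34 .
\]
In particular, $W(Y)\leq0$ for $Y\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $j$ even. For odd $j$, the functions $F$ and $r^j$ below change sign.

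{\bf Construction.} Let $F=\sum_{i\geq j}\eps^i\phi_{y_i}$ and $z\in[\lambda^j,\lambda^j+\eps]$, with $z=1$ if $j=0$. The function $\phi_{\lambda^j}+\omega^{-1}\sin(\omega(x-\lambda^j)_+)$ is a multiple of $\sin(\omega x)$. Therefore $\Pi_z\phi_{\lambda^j}=-(x-\lambda^j)_++O(\eps^2)$ on $[0,z]$. Together with \eqref{eq projection}, this gives
\begin{equation}\label{eq plateau residual}
\eps^{-j-1}\,\Pi_zF(x)=\begin{cases}h_{j+1}(x)+O(\eps)&0\leq x\leq\lambda^j\\ \lambda^{j+2}-(x-\lambda^j)/\eps+O(\eps)&\lambda^j\leq x\leq z.\end{cases}
\end{equation}
For $j\geq1$, the value $\Pi_zF(z)$ is thus positive at $z=\lambda^j$ and negative at $z=\lambda^j+\eps$. We choose $z$ such that it vanishes. In all cases we set $r^j=\Pi_zF$, which is a continuous function on $[0,1]$.

The difference $F-r^j$ is continuous. It is a multiple of $\sin(\omega x)$ on $[0,z]$ and a multiple of $\cos(\omega(1-x))$ on $[z,1]$. Hence it equals $m\,\phi_z$ for some $m$, and evaluation at $x=1$ gives $m=\eps^j(1+O(\eps))$. So $r^j$ is the residual of $\mu^j=\sum_{i<j}\eps^i\delta_{y_i}+m\,\delta_z$.

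{\bf Properties.} For $|y|\geq z$, the feature $\phi_y$ is a multiple of $\sin(\omega x)$ on $[0,z]$, so $V^j(y)=0$. Now (1), (2) and the first estimate in (3) follow from \eqref{eq potential} and \eqref{eq plateau residual}.

By \eqref{eq plateau residual}, $r^j$ is positive on $[\frac34\lambda^j,\lambda^j]$. For $j\geq1$ it is free on $[\lambda^j,z]$ and vanishes at $z$, so $r^j\geq0$ on all of $[\frac34\lambda^j,z]$. On this interval
\[
V^j(y)=-\int_y^zr^j(x)\,\frac{\sin(\omega(x-y))}{\omega}\,\d x,\qquad (V^j)'(y)=\int_y^zr^j(x)\cos(\omega(x-y))\,\d x .
\]
Thus $0\leq-V^j\leq\lambda^j(V^j)'$, which is the second estimate in (3). The two estimates imply that $W\geq0$ for $Y\geq0$.
\end{proof}

\subsection{Passing from One Plateau to the Next}

Fix $1\leq j\leq K-1$. We study configurations $\sum_{i=0}^jm_i\delta_{z_i}$ with $z_0=1$ in which the last atom may be very light. Denote the residual and the potential of such a configuration by $\bar r$ and $\bar V$. We measure its distance from $\mu^j$ by
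\[
p_i=m_i^j-m_i,\qquad \Delta_i=z_i^j-z_i,\qquad q_i=m_i^j\,\Delta_i,\qquad n=|p|+|q| .
\]
The configuration is called \emph{admissible} if
\[
|p_i|,|q_i|\leq\eps^j/\theta\ \text{ for }i<j,\qquad |\Delta_j|\leq\theta,\qquad 0<m_j\leq(1+\theta)\,m_j^j .
\]
In this case $|\Delta_i|\leq\theta^3$ and $m_i\geq\eps^i/2$ for $i<j$, and the total mass is below $2$. Finally, set
\[
\alpha_i=\bar V(z_i),\qquad \beta_i=\bar V'(z_i),\qquad v=(\alpha_0,\dots,\alpha_j,\beta_1,\dots,\beta_j),
\]
and let $\hat v$ be the vector $v$ with the entry $\alpha_j$ removed. Note that $\beta_0=0$.

\begin{lemma}\label{lemma static}
Every admissible configuration satisfies
\begin{gather}
|v|\asymp n,\qquad \|\bar r-r^j\|_{L^\infty}\lesssim n,\qquad \|\bar r\|_{L^2}^2-\|r^j\|_{L^2}^2\asymp n^2,\label{eq static one}\\
\eps^j|\Delta_j|+\big\|\bar V-V^j-p_j\,g_j\big\|_j\lesssim|\hat v|+\theta^3n.\label{eq static two}
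\end{gather}
\end{lemma}

\begin{proof}
{\bf First estimate.} We expand around the current positions:
\[
e:=\bar r-r^j=\sum_{i=0}^j\big(p_i\phi_{z_i}+q_i\phi'_{z_i}+R_i\big),\qquad R_i=m_i^j\big(\phi_{z_i^j}-\phi_{z_i}-\Delta_i\phi'_{z_i}\big).
\]
By \eqref{eq taylor}, the norms of $R_i$ in $L^1$, $L^2$ and $L^\infty$ are at most $C|q_i||\Delta_i|$, $C|q_i||\Delta_i|^{1/2}$ and $C|q_i|$ respectively. With Lemma \ref{lemma gram} we get $\|e\|_{L^\infty}\lesssim n\asymp\|e\|_{L^2}$. Lemma \ref{lemma plateau} gives
\begin{equation}\label{eq plateau data}
|V^j(z_i)|+|(V^j)'(z_i)|\lesssim\eps|q_i|,\qquad m_i|V^j(z_i)|\lesssim\eps\,q_i^2 .
\end{equation}
Hence $v=\Gamma(p,q)+O(\theta n)$, where $\Gamma$ is the Gram matrix of the functions in Lemma \ref{lemma gram}. This proves $|v|\asymp n$. The last claim in \eqref{eq static one} follows from
\[
\|\bar r\|_{L^2}^2-\|r^j\|_{L^2}^2=\|e\|_{L^2}^2-2\sum_im_iV^j(z_i).
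\]

{\bf Second estimate.} Let $S=S(z_0,\dots,z_{j-1})$, $\Pi=\Pi_{|z_{j-1}|}$, $R=\sum_{i<j}R_i$ and
\[
u=m_j^j\phi_{z_j^j}-m_j\phi_{z_j}=p_j\phi_{z_j^j}+m_j\big(\phi_{z_j^j}-\phi_{z_j}\big).
\]
Then $\Pi u\perp S$ and $u-\Pi u\in S$, so $e-\Pi u-R\in S$. For $i<j$, the potential $V^j$ vanishes near $z_i$. The inner products of $e-\Pi u-R$ with $\phi_{z_i}$ and $\phi'_{z_i}$ are therefore $\alpha_i+O(\theta^3n)$ and $\beta_i+O(\theta^3n)$. By Lemma \ref{lemma gram}, this function is $O(|\hat v|+\theta^3n)$ in $L^\infty$. Moreover $\|\V R\|_j\lesssim\theta^3n$ by \eqref{eq taylor}. Using \eqref{eq projection}, we obtain
\begin{equation}\label{eq expansion}
\bar V-V^j=p_j\,g_j+m_j\,\V\Pi\big(\phi_{z_j^j}-\phi_{z_j}\big)+O(|\hat v|+\theta^3n)
\end{equation}
in the norm $\|\cdot\|_j$. The middle term has norm $\lesssim\eps^j|\Delta_j|$, so it remains to estimate $\Delta_j$.

We differentiate \eqref{eq expansion} at $z_j$. We have
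\[
g_j'(z_j)=\Delta_j\big(\lambda^{j+1}+O(\theta)\big)+O(\eps),\qquad \big\langle\Pi(\phi_{z_j^j}-\phi_{z_j}),\phi'_{z_j}\big\rangle=\Delta_j\big(\|\Pi\phi'_{z_j}\|_{L^2}^2+O(\theta)\big),
\]
and $\|\Pi\phi'_{z_j}\|_{L^2}\asymp1$ by Lemma \ref{lemma gram}. In view of \eqref{eq plateau data}, it follows that
\[
\beta_j=\Delta_j\,(b_1p_j+b_2m_j)+O(|\hat v|+\theta^3n)\qquad\text{with }b_1,b_2\asymp1 .
\]
Since $p_j+m_j=m_j^j$ and $p_j\geq-\theta m_j^j$, the bracket is $\gtrsim\eps^j$. As $\beta_j$ is an entry of $\hat v$, this proves \eqref{eq static two}.
\end{proof}

Next we let the atoms move, allowing for a small error. The second conclusion of the following lemma is the key to the cascade. It says that during the entire transition the velocity field does not carry particles towards the origin from the side opposite to the new atom.

\begin{lemma}\label{lemma transition}
Consider a $C^1$-curve of configurations on a time interval $[t_*,t^*]$ such that
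\begin{equation}\label{eq atomic flow}
|\dot z_i-\beta_i|\leq C\xi,\qquad |\dot m_i-\eta\,m_i\alpha_i|\leq C\xi\,\eta\,m_i\qquad\text{for }0\leq i\leq j .
\end{equation}
Assume that at time $t_*$ the configuration is admissible, $\xi/2\leq m_j\leq\xi$ and $|\hat v|\leq\xi^{3/5}$. Then
\begin{enumerate}
\item the configuration is admissible at all times,
\item $(-1)^j\,\bar V'(y)\leq\xi^{2/3}$ for $\frac12\lambda^{j-1}\leq|y|\leq\frac34\lambda^{j-1}$ at all times, and
\item $\|\bar V-V^j\|_{C^2}+\sum_i(|p_i|+|\Delta_i|)\leq\xi^{2/3}$ at all times $t\geq t_*+\eta^{-1.1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We split the dissipation into a fast and a slow part,
\[
D_f=\sum_{i=1}^jm_i\beta_i^2+\eta\sum_{i<j}m_i\alpha_i^2,\qquad D_s=\eta\,m_j\alpha_j^2 .
\]
At time $t_*$ we have $n\geq p_j\gtrsim\eps^j$, so $|\alpha_j|\gtrsim\eps^j$ by \eqref{eq static one}. Thus $D_s\gtrsim\eta\,\xi\,\eps^{2j}$, whereas $D_f\lesssim\xi^{6/5}$. Let $[t_*,\bar t\,]$ be the maximal interval on which the configuration is admissible and
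\begin{equation}\label{eq cone}
D_f\leq\theta^2D_s,\qquad D_s\geq\xi^{3/2}.
\end{equation}
Both inequalities are strict at $t_*$.

{\bf Shape of the potential.} On $[t_*,\bar t\,]$, we deduce from \eqref{eq cone} that $\beta_i^2\leq\theta^2\eta\,\alpha_j^2$ for all $i$ and $\alpha_i^2\leq4\theta^6\alpha_j^2$ for $i<j$. Hence $|\hat v|\lesssim\theta^3|\alpha_j|$ and $n\asymp|\alpha_j|$. Evaluating \eqref{eq static two} at $z_j$ and using \eqref{eq plateau data}, we find
\[
\alpha_j=p_j\,g_j(z_j)+O(\theta^3|\alpha_j|).
\]
So $\alpha_j$ and $p_j$ are comparable and have the same sign. This sign is positive at $t_*$, and it cannot change because $|\alpha_j|\geq\xi^{3/4}$. We conclude that
\begin{equation}\label{eq slaved}
n\asymp\alpha_j\asymp p_j\lesssim\eps^j,\qquad |\Delta_j|\lesssim\theta^3,\qquad \|\bar V-V^j-p_jg_j\|_j\lesssim\theta^3p_j .
\end{equation}
In particular, all inequalities in the definition of admissibility are strict. In the region considered in (2), we have $V^j=0$ and $-(-1)^jg_j'\gtrsim1$ by \eqref{eq profile}. So $(-1)^j\bar V'\leq0$ there. We also obtain
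\begin{equation}\label{eq curvature}
\|\bar V\|_{C^2}\lesssim\eps^j,\qquad \bar V''(z_j)\leq-\tfrac12\lambda^{j+1}p_j+O(\eps^{j+1}).
\end{equation}

{\bf Invariance of the cone.} Set
\[
F_f=\sum_{i=1}^jm_i\beta_i\,\phi'_{z_i}+\eta\sum_{i<j}m_i\alpha_i\,\phi_{z_i},\qquad F_s=\eta\,m_j\alpha_j\,\phi_{z_j}.
\]
The map $z\mapsto\phi_z$ is continuously differentiable with values in $L^2$. By \eqref{eq atomic flow}, $\partial_t\bar r=-F_f-F_s+O(\xi)$ in $L^2$. Furthermore
\[
\dot\alpha_i=\langle\partial_t\bar r,\phi_{z_i}\rangle+\beta_i\dot z_i,\qquad \dot\beta_i=\langle\partial_t\bar r,\phi'_{z_i}\rangle+\bar V''(z_i)\,\dot z_i .
\]
Consider a time at which $D_f=\theta^2D_s$. Since $|v|\lesssim\eps^j$, the terms $\eta m_i\alpha_i\beta_i^2$ and $\eta^2m_i\alpha_i^3$ are $O(\eta\eps^jD_s)$, and so
\begin{align*}
\frac12\frac{\d}{\d t}\big(D_f-\theta^2D_s\big)&=-\langle F_f+F_s,F_f-\theta^2F_s\rangle+\sum_{i=1}^jm_i\bar V''(z_i)\beta_i^2+O\big(\eta\eps^jD_s+\xi\sqrt{D_s}\big)\\
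&\leq-\frac12\|F_f\|_{L^2}^2+\sum_{i=1}^jm_i\bar V''(z_i)\beta_i^2+O\big(\eta\eps^jD_s\big).
\end{align*}
In the second line we used $\|F_s\|_{L^2}^2\lesssim\eta\eps^jD_s$ and $D_s\geq\xi^{3/2}$. By Lemma \ref{lemma gram}, there is $b\asymp1$ such that
\[
\frac12\|F_f\|_{L^2}^2\geq b\sum_{i=1}^jm_i^2\beta_i^2+b\,\eta^2\sum_{i<j}m_i^2\alpha_i^2 .
\]
From \eqref{eq curvature} we get $b\,m_i-\bar V''(z_i)\gtrsim\eps^j$ for all $1\leq i\leq j$. For $i<j$ this holds because $m_i\geq\eps^j\theta^{-4}/2$, and for $i=j$ because $m_j+p_j=m_j^j$. As $\eta\leq\theta^4$, it follows that
\[
\frac12\|F_f\|_{L^2}^2-\sum_{i=1}^jm_i\bar V''(z_i)\beta_i^2\gtrsim\eta\,\eps^j\theta^{-4}D_f=\theta^{-2}\,\eta\,\eps^jD_s .
\]
So $D_f-\theta^2D_s$ is strictly decreasing whenever it vanishes. Consequently, either $\bar t=t^*$, or $D_s=\xi^{3/2}$ at time $\bar t$.

{\bf Duration.} On $[t_*,\bar t\,]$ we have $\dot m_j\geq\frac12\eta\,m_j\alpha_j\gtrsim\eta\,m_jp_j$, and hence
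\[
\frac{\d}{\d t}\log\frac{m_j}{p_j}=\frac{\dot m_j\,m_j^j}{m_jp_j}\gtrsim\eta\,\eps^j .
\]
The ratio $m_j/p_j$ lies between $\xi/4$ and $1/\xi$. Thus $\bar t-t_*\lesssim\log(1/\xi)/(\eta\eps^j)$, and in particular $\bar t-t_*<\eta^{-1.1}$.

{\bf Arrival at the plateau.} Suppose that $\bar t<t^*$. At time $\bar t$ we have $m_j\geq\xi/2$, so $p_j^2\lesssim\alpha_j^2\leq2\xi^{1/2}/\eta$. This implies $m_j\geq\eps^j/2$, and therefore $n^2\lesssim\xi^{3/2}/(\eta\eps^j)$.

As long as $n\leq\xi^{0.7}$, the configuration is admissible, all masses are at least $\eps^j/2$, and
\[
\frac12\frac{\d}{\d t}\|\bar r\|_{L^2}^2=-\sum_i\big(\dot m_i\alpha_i+m_i\dot z_i\beta_i\big)\leq-\frac12\,\eta\,\eps^j|v|^2+O(\xi|v|).
\]
The right hand side is negative if $|v|\geq\xi^{3/4}$. By \eqref{eq static one}, the bound $n^2\lesssim\xi^{3/2}/(\eta\eps^j)$ persists. It is much stronger than $n\leq\xi^{0.7}$, so it holds up to time $t^*$. This gives (1), (2) and (3) on $[\bar t,t^*]$.
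\end{proof}

\subsection{The Cascade}

We return to the model flow and show that each plateau lasts much longer than all previous ones together.

\begin{lemma}\label{lemma cascade}
Any solution of \eqref{eq model flow} on $[0,T]$ satisfies $\|\mu_t\|\leq3$ for all $t\leq T$, and
\[
\|r_T\|_{L^2}\geq\eta^{1/100}.
\]
\end{lemma}

\begin{proof}
{\bf Stages.} The mass of a set $A$ of labels is $M_t(A)=\int_A\rho_t\,\d\zeta$. We construct times $t_0<t_1<\dots$ and disjoint closed intervals of labels $A_0,A_1,\dots$, which we call clusters. In each cluster we mark a label $\zeta_i$, with $\zeta_0=1$.

Stage $j$ begins at time $t_j$. Its configuration is given by $m_i=M_t(A_i)$ and $z_i=X_t(\zeta_i)$ for $i\leq j$, and we write $\bar r_t,\bar V_t$ for the corresponding residual and potential. Let $N_j$ be the complement of $A_0\cup\dots\cup A_j$. The stage ends at the first time $t_{j+1}$ at which
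\[
t=T,\quad\text{or}\quad M_t(N_j)=\xi,\quad\text{or}\quad\max_{i\leq j}\,\diam X_t(A_i)=\xi,\quad\text{or}\quad\|\mu_t\|=3 .
\]
Until then, $\|V_t\|_{C^{2,1}}\leq C$. So during a time span $\tau$, distances between particles change at most by a factor $e^{C\tau}$, and weights at most by a factor $e^{C\eta\tau}$. Within the stage we also have $\|r_t-\bar r_t\|_{L^\infty}+\|V_t-\bar V_t\|_{C^2}\leq C\xi$, and the configuration satisfies \eqref{eq atomic flow}.

For $j\geq1$, we single out the labels which lie near the origin when stage $j$ begins:
\[
B_j=\Big\{\zeta\ \Big|\ -\tfrac34\lambda^{j-1}<(-1)^jX_{t_j}(\zeta)<\min_{A_j}\,(-1)^jX_{t_j}\Big\}.
\]
We prove inductively that the following hold at time $t_j$ for $j\geq1$.
\begin{enumerate}
\item[(I1)] $\diam X_{t_j}(A_i)\leq\exp(-\eta^{-1.4}+j\eta^{-1.2})$ for all $i\leq j$.
\item[(I2)] $M_{t_j}(N_j)\leq\exp(-\eta^{-0.9}+j\eta^{-0.6})$.
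\item[(I3)] The configuration satisfies the initial conditions of Lemma \ref{lemma transition}.
\item[(I4)] $M_{t_j}(B_j)\leq\exp(-\eta^{0.1}\,t_j)$.
\end{enumerate}
The bounds in (I1) and (I2) are far below $\xi$. With $s_j=t_j+\eta^{-1.1}$, we also prove the following for every stage $j\geq0$.
\begin{enumerate}
\item[(S1)] For $s_j\leq t\leq t_{j+1}$ we have $\|V_t-V^j\|_{C^2}\leq2\xi^{2/3}$ and $|m_i-m_i^j|+|z_i-z_i^j|\leq\xi^{2/3}$.
\item[(S2)] If $t_{j+1}<T$, then $M_{t_{j+1}}(N_j)=\xi$ and $t_{j+1}\geq\max\{\eta^{-1.9},\eta^{-0.8}t_j\}$. Moreover, the clusters $A_0,\dots,A_j$ satisfy (I1) with $j+1$ in place of $j$.
\end{enumerate}
Since $\xi^{1/2}T\leq\eta$, errors of size $\xi^{1/2}$ are negligible even when integrated over $[0,T]$.

{\bf Stage $0$.} Let $t_0=\eta^{-0.95}$. For $t\leq t_0$, the mass $\|\mu_t\|$ stays in $[0.49,0.51]$. We have $|\phi_y|\leq\phi_1$ and $\phi_1(x)\geq x$, so $r_t(x)\geq0.4\,x$. As $\phi_y'\geq0.9\cdot1_{(|y|,1]}$, it follows that $V_t'(y)\geq(1-y^2)/6$, and hence
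\[
\frac{\d}{\d t}\log\frac{1+X_t}{1-X_t}\geq\frac13 .
\]
For $A_0=[-1+e^{-t_0/6},1]$ we obtain $\diam X_{t_0}(A_0)\leq4e^{-t_0/6}$ and $M_{t_0}(N_0)\leq e^{-t_0/6}$. In particular, (I2) holds for $j=0$.

During stage $0$ we have $\bar V=V^0+p_0\,\V\phi_1$, where $p_0=m_0^0-m_0$ starts near $1/2$. The mass obeys
\[
\big|\dot m_0-\eta\,m_0\,p_0\|\phi_1\|_{L^2}^2\big|\leq C\xi\,\eta\,m_0 .
\]
Therefore $-C\xi\leq p_0\leq e^{-c\eta(t-t_0)}+C\xi$. This proves (S1) and keeps the total mass below $2$. Since $(\V\phi_1)''\leq0$ on $[0,1]$, Lemma \ref{lemma plateau}(1) gives $V_t''\leq-c\,\eps$ on $[1-\xi,1]$. So the cluster contracts at rate $c\,\eps$ throughout the stage.

If $t_1<T$, we must therefore have $\xi=M_{t_1}(N_0)\leq e^{-t_0/6+C\eta t_1}$. This forces $t_1\geq c\,t_0/\eta\geq\eta^{-1.9}$. The diameter of the cluster at time $t_1$ is then at most $\exp(-\eta^{-1.4})$, which completes (S2).

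{\bf Stage $j\geq1$.} Assume (I1)--(I4). We take $j$ even, the odd case being its mirror image. Lemma \ref{lemma transition} yields (S1) and keeps the total mass below $3$.

Up to time $s_j$, the diameters of the clusters grow at most by the factor $\exp(C\eta^{-1.1})$. Afterwards, each cluster lies within $2\xi^{2/3}$ of a point $z_i^j$, where $(V^j)''$ vanishes. So $|V_t''|\leq C\xi^{2/3}$ on the clusters, and their diameters at most double. This gives the last claim of (S2), and shows that the stage cannot end because of a diameter.

A label outside of $B_j$ is of one of two types. If it lies in $A_j$ or to its right, then its position remains positive, because the flow preserves the order of the particles. Otherwise it starts to the left of $-\frac34\lambda^{j-1}$. By Lemma \ref{lemma transition}(2), the velocity on $[-\frac34\lambda^{j-1},-\frac12\lambda^{j-1}]$ is at most $2\xi^{2/3}$, so the particle cannot cross this interval before time $T$. In either case, the particle stays in a region where $V^j\leq0$ by Lemma \ref{lemma plateau}. Its weight grows at most by the factor $\exp(C\eta^{-0.1})$ before $s_j$, and by (S1) it at most doubles afterwards. Using (I2) and (I4), we find
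\[
M_t(N_j)\leq\xi/2+\exp\big(-\eta^{0.1}t_j+C\eta\,t\big).
\]
If $t_{j+1}<T$, the left hand side equals $\xi$ at time $t_{j+1}$. Since $t_j\geq\eta^{-1.9}$, this requires $t_{j+1}\geq c\,\eta^{-0.9}t_j$, and (S2) follows.

{\bf The next cluster.} Let $0\leq j\leq K-2$ and suppose that $t_{j+1}<T$. We construct $A_{j+1}$ and verify (I1)--(I4) for $j+1$. Note that $s_j\leq2\eta^{0.8}t_{j+1}$ by (S2).

Rescale the positions to $Y_t=(-1)^{j+1}\lambda^{-j}X_t$, and let $W_t$ be obtained from $V_t$ in the same way as $W$ is obtained from $V^j$ in Lemma \ref{lemma plateau}. With $\kappa=\eps^{j+1}\lambda^j\geq\eta^{1/100}$, we have on $[s_j,t_{j+1}]$
\[
\dot Y_t=\kappa\,W_t'(Y_t),\qquad \frac{\d}{\d t}\log\rho_t=\eta\,\kappa\,\lambda^{2j}\,W_t(Y_t),\qquad \|W_t-W\|_{C^2}\leq\xi^{0.65}.
\]
Let $J=[\frac13,\frac12]$. By \eqref{eq profile} and Lemma \ref{lemma plateau}(3), both $U=W$ and $U=W_t$ satisfy
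\begin{equation}\label{eq signs}
\begin{aligned}
U'&\geq c\quad\text{for }|Y|\leq\tfrac13,&\qquad U'&\leq-c\quad\text{for }\tfrac12\leq|Y|\leq\tfrac34,\\
U''&\leq-c\quad\text{on }J,&U''&\geq c\quad\text{on }-J .
\end{aligned}
\end{equation}
Thus $J$ is invariant and contracts at rate $c\kappa$ forwards in time, and the same is true of $-J$ backwards in time. We set
\[
t'=t_{j+1}-\eta^{-3/2},\qquad A_{j+1}=\{\zeta\mid Y_{t'}(\zeta)\in J\}.
\]
Then $t'-s_j\geq t_{j+1}/2$, and $A_{j+1}$ is disjoint from the older clusters by (S1). Its diameter at time $t_{j+1}$ is at most $\exp(-c\kappa\eta^{-3/2})$. Together with (S2), this proves (I1).

{\em Proof of (I2).} A particle outside of $A_{j+1}$ stays on one side of $J$ during $[s_j,t']$. Suppose that it stays to the right. There $W\leq-CW'$ by \eqref{eq signs} and Lemma \ref{lemma plateau}(3), so
\[
\kappa\int_{s_j}^{t'}W_t(Y_t)\,\d t\leq C\,|Y_{t'}-Y_{s_j}|+C\xi^{0.65}T\leq C\lambda^{-j}.
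\]
If it stays to the left, it spends at most the time $C/\kappa$ in $[0,\frac13]$, and $W\leq0$ at all its other positions. In both cases, its weight at most doubles during $[s_j,t']$. The intervals $[t_j,s_j]$ and $[t',t_{j+1}]$ contribute at most the factor $\exp(C\eta^{-1/2})$. Hence $M_{t_{j+1}}(N_{j+1})\leq\exp(\eta^{-0.6})\,M_{t_j}(N_j)$, as required.

{\em Proof of (I3).} At time $t_{j+1}$, the mass $m_{j+1}=\xi-M_{t_{j+1}}(N_{j+1})$ lies in $[\xi/2,\xi]$. Let $Y^\circ=\lambda+O(\eps)$ be the zero of $W'$ in $J$. Particles in $J$ obey
\[
\frac{\d}{\d t}|Y_t-Y^\circ|\leq\kappa\big(-c\,|Y_t-Y^\circ|+\xi^{0.65}\big),
\]
so the new cluster lies within $C\xi^{0.65}$ of $Y^\circ$ at time $t_{j+1}$. Thus $|z_{j+1}-y_{j+1}|\lesssim\eps$ and $|V'_{t_{j+1}}(z_{j+1})|\leq C\xi^{0.65}$. By (S1) and Lemma \ref{lemma plateau}(1), $V_{t_{j+1}}$ and its derivative are at most $C\xi^{2/3}$ in modulus at the older atoms. This gives $|\hat v|\leq\xi^{3/5}$. Relative to $\mu^{j+1}$, the older atoms have $|p_i|,|q_i|\lesssim\eps^{j+1}$, and the new one has $|\Delta_{j+1}|\lesssim\eps$. So the configuration is admissible.

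{\em Proof of (I4).} The region $\{Y\leq-\frac34\}$ is invariant forwards in time. Hence the labels in $B_{j+1}$ satisfy $Y_{t'}\in[-\frac34,\frac13]$. By \eqref{eq signs}, the backward flow maps this interval into $-J$ within the time $C/\kappa$, and contracts it from then on. Therefore
\[
\diam X_{s_j}(B_{j+1})\leq C\exp(-c\,\kappa\,t_{j+1}).
\]
We have $\partial_\zeta X_{s_j}\geq e^{-Cs_j}$ and $\rho_{t_{j+1}}\leq e^{C\eta t_{j+1}}$. It follows that
\[
M_{t_{j+1}}(B_{j+1})\leq C\exp\big(-c\,\kappa\,t_{j+1}+C\eta^{0.8}t_{j+1}\big)\leq\exp(-\eta^{0.1}t_{j+1}).
\]

{\bf Conclusion.} If all stages $0,\dots,K-1$ ended before time $T$, then (S2) would give the contradiction $t_K\geq\eta^{-0.8K}>T$. So $T$ is reached during some stage $j\leq K-1$, and $\|\mu_t\|\leq3$ up to this time. We have $\|\bar r_T\|_{L^2}\geq\|r^j\|_{L^2}$. For $j\geq1$ this is \eqref{eq static one}, and for $j=0$ it holds because $r^0\perp\phi_1$. By Lemma \ref{lemma plateau}(2),
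\[
\|r_T\|_{L^2}\geq\|r^j\|_{L^2}-C\xi\gtrsim\eps^K .
\]
The claim follows from our choice of $C_1$.
\end{proof}

\section{Training Two-Layer Networks on Barron Targets}\label{section networks}

Let $\P$ be the uniform distribution on the unit circle $S^1\subset\R^2$. For a probability measure $\pi$ on $\R\times\R^2$, define the network and its risk by
\[
f_\pi(x)=\int a\,\sigma(w^Tx)\,\pi(\d a\otimes\d w),\qquad \Risk(\pi)=\frac12\,\|f_\pi-f^*\|_{L^2(\P)}^2 .
\]
The Barron norm $\|f\|_\B$ is the infimum of the path norm $\int|a|\,|w|\,\d\pi$ over all $\pi$ with $f_\pi=f$. Under the initial distribution $\pi_0$, the vector $w$ is uniform on $S^1$ and $a=\pm1$ is an independent fair sign. The mean field gradient flow $\pi_t$ moves every neuron by
\begin{equation}\label{eq mean field}
\dot a=U_t(w),\qquad \dot w=a\,\nabla U_t(w),\qquad U_t(w)=\int(f^*-f_{\pi_t})(x)\,\sigma(w^Tx)\,\P(\d x).
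\end{equation}
We describe $x$ by its angle $\varphi$, and we write $w=\varrho\,(\cos\psi,\sin\psi)$ and $U_t(w)=\varrho\,u_t(\psi)$. By Appendix \ref{appendix flow}, the flow exists for all times, is unique and does not increase the risk. Each neuron keeps its sign and satisfies
\begin{equation}\label{eq polar}
a=\pm\varrho,\qquad \dot\psi=\pm u_t'(\psi),\qquad \dot\varrho=\pm\varrho\,u_t(\psi).
\end{equation}

Let $k$ be a multiple of four and $\omega=\pi/(2k)$. The reflections $\psi\mapsto-\psi$ and $\psi\mapsto2\omega-\psi$ generate a dihedral group $G$ with $4k$ elements. Let $\chi:G\to\{\pm1\}$ be the character which is $-1$ on the first reflection and $+1$ on the second. With $\eps$ and $y_i$ as in Section \ref{section model}, our target is
\begin{equation}\label{eq target}
f^*=\sum_{i=0}^K\eps^i\,\Phi_{y_i},\qquad \Phi_y(\varphi)=\frac1{2k}\sum_{\gamma\in G}\chi(\gamma)\,\sigma\big(\cos(\varphi-\gamma(\omega y))\big).
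\end{equation}
This is a network with at most $4k(K+1)$ neurons, and $\|f^*\|_\B\leq2/(1-\eps)\leq3$.

\begin{lemma}\label{lemma reduction}
For the target \eqref{eq target}, there is a solution of the model flow \eqref{eq model flow} such that
\[
\Risk(\pi_{2k^2t})=\frac{\omega^2}{2k^2}\,\|r_t\|_{L^2}^2,\qquad \int|a|\,|w|\,\d\pi_{2k^2t}=2\,\|\mu_t\|\qquad\text{for all }t\geq0 .
\]
\end{lemma}

\begin{proof}
{\bf Features.} We have $(\partial_\varphi^2+1)\,\sigma(\cos\varphi)=\delta_{\pi/2}+\delta_{-\pi/2}$. The rotation by $2\omega$ has character $-1$. Since $4$ divides $k$, the rotations by $\pm\pi/2$ belong to $G$ and have character $+1$. Thus
\[
(\partial_\varphi^2+1)\,\Phi_y=\frac1k\sum_{\gamma\in G}\chi(\gamma)\,\delta_{\gamma(\omega y)} .
\]
Furthermore $\Phi_y\circ\gamma=\chi(\gamma)\Phi_y$, so $\Phi_y$ is odd about $0$ and even about $\omega$. For $0<y<1$, these properties identify $\Phi_y$ with a Green's function:
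\begin{equation}\label{eq features}
\Phi_y(\omega x)=-\frac\omega k\,\phi_y(x)\qquad\text{for }0\leq x\leq1 .
\end{equation}
By continuity and $\Phi_{-y}=-\Phi_y$, this identity holds for all $y\in[-1,1]$.

{\bf Dynamics.} The maps $(a,w)\mapsto(\chi(\gamma)a,\gamma w)$ preserve $\pi_0$ and the risk. By uniqueness, they commute with the flow. In particular $u_t\circ\gamma=\chi(\gamma)u_t$, and so $u_t'(\pm\omega)=0$. Hence the neurons with $a>0$ and $\psi\in[-\omega,\omega]$ remain in this set. The set is a fundamental domain for the action of $G$ on all neurons.

Label these neurons by $\zeta=\psi(0)/\omega$, so that $\pi_0$ restricts to $\d\zeta/(8k)$. Set $X=\psi/\omega$, $\rho=\varrho^2/4$ and $\mu=X_\sharp(\rho\,\d\zeta)$. Summation over $G$ gives
\[
f_\pi=\int\Phi_y\,\mu(\d y),\qquad \int|a|\,|w|\,\d\pi=2\|\mu\| .
\]
The $\P$-average of a $G$-invariant function is its average over $[0,\omega]$. So \eqref{eq features} yields the formula for the risk, as well as
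\[
u(\omega y)=\frac1{4k}\sum_{\gamma\in G}\chi(\gamma)\,u(\gamma(\omega y))=\frac12\int(f^*-f_\pi)\,\Phi_y\,\d\P=\frac{\omega^2}{2k^2}\,V(y).
\]
Now \eqref{eq polar} reads $2k^2\dot X=V'(X)$ and $2k^2\dot\rho=2\omega^2\,V(X)\,\rho$. This is \eqref{eq model flow} after rescaling time.
\end{proof}

\begin{theorem}\label{theorem main}
There is an absolute constant $C$ with the following property. Let $K\geq2$, and let $k\geq e^{CK^2}$ be a multiple of four. Then the target \eqref{eq target} has at most $4k(K+1)$ neurons and Barron norm at most $3$, and the mean field gradient flow satisfies
\[
\Risk(\pi_t)\geq k^{-5}\qquad\text{for all }\ 0\leq t\leq k^K .
\]
The path norm of $\pi_t$ does not exceed $6$ during this time.
\end{theorem}

\begin{proof}
If $C$ is large, then $\omega=\pi/(2k)$ is small enough for Section \ref{section model} to apply. We have $k^{-2}\leq\eta\leq5k^{-2}$, so $2k^2T\geq k^K$. Lemmas \ref{lemma cascade} and \ref{lemma reduction} give the bound on the path norm, and
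\[
\Risk(\pi_{2k^2T})\geq\frac{\omega^2}{2k^2}\,\eta^{1/50}\geq k^{-5}.
\]
The claim follows because the risk is non-increasing.
\end{proof}

\begin{corollary}\label{corollary rate}
There is an absolute constant $C$ such that for all $t\geq3$
\[
\sup_{\|f^*\|_\B\leq3}\Risk(\pi_t)\geq\exp\big(-C(\log t)^{2/3}\big).
\]
In particular, $\displaystyle\lim_{t\to\infty}\Big(t^\gamma\sup_{\|f^*\|_\B\leq3}\Risk(\pi_t)\Big)=\infty$ for every $\gamma>0$.
\end{corollary}

\begin{proof}
Take $K=\lceil(\log t)^{1/3}\rceil$ and the smallest $k$ allowed in Theorem \ref{theorem main}, where we may assume that the constant is at least one. Then $k^K\geq e^{K^3}\geq t$ and $\log k\leq C(\log t)^{2/3}$.
\end{proof}

\begin{remark}\label{remark scaling}
The radius $3$ is measured against the initial path norm, which is $1$. If the initial parameters are multiplied by $s>0$ and the target by $s^2$, the risk at time $t$ becomes $s^4\,\Risk(\pi_{s^2t})$. So for every fixed $s\leq1/\sqrt3$, there is no polynomial rate on the unit ball. By homogeneity, $\P$ may also be replaced by the standard Gaussian on $\R^2$, which only changes the risk and the time by constant factors.
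\end{remark}

\section{Training Kernel Methods on Barron Targets}\label{section kernels}

Two linear models are associated with the initialization $\pi_0$. The random feature model trains only the outer weights $a$. The neural tangent kernel model \cite{jgh} linearizes the network in all parameters. In both cases the prediction evolves by $\partial_tf_t=\overline K(f^*-f_t)$ with $f_0=0$, where $\overline K$ is a convolution operator on the circle. The following estimate is a standard spectral computation, which we include for comparison.

\begin{lemma}\label{lemma kernel}
If $\|f^*\|_\B\leq3$, then the risk at time $t$ is at most $Ct^{-3/4}$ for the random feature model and at most $Ct^{-3/2}$ for the neural tangent kernel model.
\end{lemma}

\begin{proof}
The Fourier coefficients $c_l$ of $\sigma(\cos\varphi)$ satisfy $|c_l|=1/(\pi|l^2-1|)$ for even $l$ and $c_{\pm1}=1/4$, and they vanish for all other $l$. The Fourier coefficients of $f^*$ are bounded by $3|c_l|$. The random feature kernel has the eigenvalues $\Lambda_l=c_l^2$. The derivatives with respect to $a$, $\varrho$ and $\psi$ contribute $c_l^2$, $c_l^2$ and $l^2c_l^2$ to the tangent kernel, which therefore has $\Lambda_l=(2+l^2)\,c_l^2$. In both cases the risk is at most $\frac92\sum_lc_l^2\,e^{-2t\Lambda_l}$. We split the sum at $|l|=t^{1/4}$ and $|l|=t^{1/2}$ respectively to obtain the two bounds.
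\end{proof}

\begin{corollary}\label{corollary kernel}
For all small $\delta>0$, there is a finite network $f^*$ with $\|f^*\|_\B\leq3$ on which the neural tangent kernel model reaches risk $\delta$ by the time $C\delta^{-2/3}$ and the random feature model by the time $C\delta^{-4/3}$, while the mean field flow has risk greater than $\delta$ up to the time
\[
\exp\big(c\,\log^{3/2}(1/\delta)\big).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lemma kernel} and Theorem \ref{theorem main}. Take for $k$ the largest multiple of four with $k^5<1/\delta$, and for $K$ the largest integer with $e^{CK^2}\leq k$.
\end{proof}

\section{Discussion}\label{section discussion}

The lower bounds of \cite{ew,we,ny} come from approximation theory. A good fit needs a large norm, and the flow needs a long time to build up this norm. The obstruction found here belongs to the optimization alone. The target is represented exactly by a network of bounded norm, the norm of the trained network stays bounded, and the dimension is two. The discussion in \cite{we} concludes that a convergence theorem must either assume that a minimizer exists or allow for slow rates. Corollary \ref{corollary rate} shows that a minimizer of bounded norm does not suffice for a uniform polynomial rate. Corollary \ref{corollary kernel} shows that the advantage of networks over kernels in approximation \cite{ew} can be reversed in training time, on the very class which is tailored to networks.

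Our flow contains neurons of every direction at every time, so it keeps the topological property on which \cite{cb,woj} rely. What it loses is the mass in the relevant directions. By (I4), this mass is exponentially small in the time which has elapsed. A polynomial rate on the Barron ball therefore requires some protection against this depletion. This is consistent with the global convergence theorem of \cite{chizat}, in which the positions of the particles move much more slowly than their weights. Our theorem does not say whether the risk eventually tends to zero.

\subsection{Open Problems}

\begin{enumerate}
\item The target in Theorem \ref{theorem main} depends on the time horizon. Is there a single Barron function for which $\limsup_{t\to\infty}t^\gamma\,\Risk(\pi_t)=\infty$ for all $\gamma>0$? An infinite cascade is the natural candidate, but our proof does not follow the old clusters over unbounded times.

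\item Is the worst training time on the circle quasi-polynomial in $1/\delta$? We do not expect the exponent $2/3$ to be optimal. If $\eps$ could be chosen independently of $K$, the same construction would give $1/2$.

\item Does the result hold for uniform data on spheres of higher dimension, or for networks with bias? Our plateaus use the fact that on the circle one cluster screens off the residual behind it exactly.

\item What happens for initializations with $|a|\neq|w|$? Neurons of the same sign may then overtake each other, and neurons may change their sign. Both possibilities are excluded in the proof of Lemma \ref{lemma cascade}.
\end{enumerate}

\appendix

\section{A Brief Review of Mean Field Training}\label{appendix flow}

Equation \eqref{eq mean field} is the Wasserstein gradient flow of the risk. It describes gradient flow training of the network $\frac1m\sum_{i=1}^ma_i\,\sigma(w_i^Tx)$, with time accelerated by the factor $m$, in the limit $m\to\infty$. General accounts can be found in \cite{cb,woj}. On the circle, the facts which we need have a short proof.

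\begin{lemma}
For every continuous target $f^*$, the flow \eqref{eq mean field} starting at $\pi_0$ exists for all times and is unique. It takes the form \eqref{eq polar}, and the risk is non-increasing.
\end{lemma}

\begin{proof}
Since $U_t$ is positively one-homogeneous, we have $w^T\nabla U_t(w)=U_t(w)$. So $a^2-|w|^2$ is conserved and remains zero. In polar coordinates, \eqref{eq mean field} then becomes \eqref{eq polar}.

The function $u_t$ is the convolution of $f^*-f_{\pi_t}$ with $\sigma\circ\cos$. The second derivative of $\sigma\circ\cos$ is a finite measure, and therefore
\[
\|u_t\|_{C^2}\leq C\,\|f^*-f_{\pi_t}\|_{L^\infty},\qquad \|u_t\|_{C^1}\leq C\,\|f^*-f_{\pi_t}\|_{L^2(\P)} .
\]
Regard $\psi-\psi(0)$ and $\log\varrho$ as bounded functions of the initial state of a neuron. In the supremum norm, $f_\pi$ is a locally Lipschitz function of this pair, and $u$ depends linearly on $f^*-f_\pi$. By the first bound, \eqref{eq polar} is thus an ordinary differential equation with a locally Lipschitz right hand side in a Banach space. It has a unique local solution. Along this solution
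\[
\frac{\d}{\d t}\Risk(\pi_t)=-\int\big(|\dot a|^2+|\dot w|^2\big)\,\d\pi_t\leq0 .
\]
By the second bound, $\dot\psi$ and $\dot\varrho/\varrho$ are then uniformly bounded, so the solution is global.
\end{proof}

\end{document}
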